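\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tm}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Frob}{{\rm Frob}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem*{question}{Question}

\begin{document}

\title{The motive of the quintic Calabi-Yau threefold of level 55}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lee's modular Horrocks-Mumford quintic of level 55 is birational over $\QQ$ to a dihedral quotient of a fiber product of elliptic surfaces, and we decompose its Chow motive. The transcendental part is isomorphic to that of each of Sch\"utt's two threefolds of level 55. This settles a question and a conjecture of Lee, and a conjecture of Sch\"utt. The construction applies to a whole line of quintics. It exhibits Lee's quintic of level 5 as a quotient of a Kuga-Sato threefold, and it yields a quintic of level 22.
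\end{abstract}
\maketitle

\section{Introduction}

Since the proof of Serre's conjecture, every rigid Calabi-Yau threefold over $\QQ$ is known to belong to a modular form of weight 4 \cite{GY}, and many non-rigid examples with the same behavior are known \cite{Meyer}. Such results compare Galois representations and say nothing about algebraic cycles. Tate's conjecture predicts more: two threefolds with the same modular form should be linked by a correspondence over $\QQ$. There is no general method for producing these correspondences, although some have been found in examples \cite{HSGS}, \cite{Meyer}.

We are concerned with three threefolds attached to the rational newform $f_{55}$ of weight 4 and level 55. Two are fiber products $W_1$ and $W_2$ of elliptic surfaces, constructed by Sch\"utt \cite{Schutt}. He proved that $f_{55}$ occurs in $W_1$. For $W_2$ the same statement remained a conjecture, because the bad prime 359 put the necessary tables of number fields out of reach (see \cite{LeeUpdate}). The third is a Horrocks-Mumford quintic $X$ found by Lee \cite{Lee55}. His main theorem identifies the semisimplification of $H^3$ of a resolution $\hat X$, and hence its $L$-function at the good primes. He conjectured a formula for the traces on $H^2$, and asked whether $X$ is birational to $W_1$ or $W_2$, or at least in correspondence with one of them.

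In this paper we lift Lee's theorem from Galois representations to Chow motives over $\QQ$. We prove in Theorem \ref{main} that
\[
\hh^3(\hat X)\cong \tm(X)\oplus \hh^1(C)(-1),\qquad \tm(X)\cong\tm(W_1)\cong\tm(W_2),
\]
where $C$ is an elliptic curve of conductor 550 and $\tm$ denotes the transcendental motive, here of rank 2. The quintic is birational to neither $W_1$ nor $W_2$, but it is birational to a quotient of $W_1$ by a group of order 10. This answers every part of Lee's question and proves Sch\"utt's conjecture. Lee's conjecture on $H^2$ follows quickly from his own data, and we include a proof.

The description as a quotient, and the resulting isomorphism of motives, hold at every rational point of a line in the parameter space. One of these points is the quintic of level 5 from \cite{Lee5}, which turns out to be a quotient of the Kuga-Sato threefold of $\Gamma_1(5)$. We also find a Horrocks-Mumford quintic with the same transcendental motive as Sch\"utt's third threefold, of level 22.

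There are two constructions. The first sweeps out the quintic by convolutions of pairs of elliptic normal curves. The second realizes a product formula for periods by algebraic cycles on K3 surfaces. The polynomial behind that formula is Kontsevich's \cite{Kontsevich}, and its use as a multiplication kernel for differential equations is studied in \cite{GMRS}. The passage from zero-cycles to motives follows the method of \cite{BS}, \cite{GG} and \cite{Vial}. At level 55 we do not obtain a correspondence with the Kuga-Sato threefold itself.

\section{Horrocks-Mumford quintics and fiber products}

\subsection{The threefolds of Lee and Sch\"utt}

Coordinates on $\PP^4$ are indexed by $\ZZ/5$. Let $M_y(x)=(y_{3(i-j)}x_{3(i+j)})$ be the Moore matrix; its entry in position $(m+k,m-k)$ is $y_kx_m$. For $y$ in the plane $\PP^2_+=\{y_k=y_{-k}\}$ this matrix is symmetric, and we put
\[
X_y=\{x\in\PP^4:\det M_y(x)=0\}.
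\]
These are the symmetric Horrocks-Mumford quintics \cite{GP}. Lee's quintic $X$ has $y=(2:-1:0:0:-1)$. Let $\tilde X\subset\PP^4\times\PP^4$ be its partial resolution $\{M_y(x)z=0\}$, and let $\hat X$ be the blowup of $\tilde X$ at its singular points.

\begin{thm}[Lee \cite{Lee55}]\label{lee}
The singularities of $\tilde X$ are 65 nodes, and $\hat X$ has $h^{1,0}=h^{2,0}=0$, $h^{3,0}=1$, $b_2=81$ and $b_3=4$. A ruled surface over an elliptic curve $C/\QQ$ of conductor 550 gives an injection $H^1(C)(-1)\to H^3(\hat X)$, and the semisimplified cokernel is the Galois representation of $f_{55}$.

For good $p\equiv1\pmod{10}$, all eigenvalues of $\Frob_p$ on $H^2(\hat X)$ equal $p$. For $p=29$ and $37$ the numbers $\#\hat X(\FF_p)$ are $53120$ and $97310$, and the coefficients $a_p(f_{55})$ are $-165$ and $1$.
\end{thm}

We write the universal elliptic curve over $X_1(5)=\PP^1$ in Tate's normal form, with the square completed:
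\[
E_t:\ \eta^2=g(\xi,t),\qquad g(\xi,t)=((1-t)\xi-t)^2+4\xi^2(\xi-t).
\]
Its marked point $T$ of order 5 has $\xi=0$. Replacing $T$ by $2T$ replaces $t$ by $-1/t$, so $E_t\cong E_{-1/t}$ over $\QQ(t)$. The associated rational elliptic surface $S_1(5)$ has fibers $I_5$ at the cusps $0,\infty$, and fibers $I_1$ at the roots $t_1,t_2$ of $t^2-11t-1$. Sch\"utt uses the cubic $x(x-z)(y-z)+tyz(x-y)=0$, which becomes $E_t$ on putting $\xi=tz/x$ and completing the square in $y$.

For an involution $\pi$ of $\PP^1$, let
\[
W(\pi)=\{(P,Q)\in S_1(5)\times S_1(5): P\in E_t,\ Q\in E_{\pi(t)}\text{ for some }t\}.
\]
The swap $\rho(P,Q)=(Q,P)$ and the translation $(P,Q)\mapsto(P+T,Q-T)$ generate a dihedral group $D$ of order 10 acting on $W(\pi)$.

Sch\"utt's first threefold is $W_1=W(11-t)$. His threefolds $W_2$ and $W_3$ are the fiber products of $S_1(5)$ with the rational elliptic surfaces
\begin{align}
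(x+y+z)\big(\tfrac{11}{8}xy+\tfrac{11}{8}yz+\tfrac{125}{88}zx\big)&=\big(t+\tfrac{125}{88}\big)xyz,\label{Y2}\\
y^2&=x(x-1)(x+t^2-11t-1),\label{Y3}
\end{align}
respectively. All of these fiber products have trivial canonical sheaf and only nodes as singularities, and their resolutions have $h^{1,0}=h^{2,0}=0$ \cite{Schoen}. We write $\tilde W_i$ for Sch\"utt's projective resolution of $W_i$.

\begin{thm}[Sch\"utt \cite{Schutt}]\label{schutt}
Elliptic ruled surfaces span a subspace of codimension 2 in $H^3(\tilde W_i)$. For $i=2$ this subspace is $H^1(E_{-125/88})(-1)$. The remaining piece belongs to $f_{55}$ for $i=1$, and to a newform $f_{22}$ of weight 4 and level 22 for $i=3$.
\end{thm}

\subsection{Products of elliptic normal curves}

Let $\epsilon=e^{2\pi i/5}$. Denote by $\sigma$ the cyclic shift of the coordinates, and put $\tau={\rm diag}(\epsilon^j)$ and $\nu={\rm diag}(\epsilon^{j^2})$. For
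\[
a(\lambda)=(0,1,\lambda,-\lambda,-1)
\]
the matrix $M_{a(\lambda)}(x)$ is skew. Its rank 2 locus $C_\lambda\subset\PP^4$ is cut out by the Pfaffians
\[
\lambda x_j^2+\lambda^2x_{j+1}x_{j+4}-x_{j+2}x_{j+3}.
\]
The following facts are classical \cite{Hulek}, \cite{Fisher}. The curves $C_\lambda$, with origin $O=a(\lambda)$, form the universal elliptic curve over $X(5)=\PP^1$. The maps $\sigma$ and $\tau$ act as translations by a basis of the 5-torsion. The cusps are $0$, $\infty$ and the roots of $\lambda^{10}+11\lambda^5-1$, and there $C_\lambda$ is a pentagon of lines. Note that $\nu$ maps $C_\lambda$ onto $C_{\epsilon^3\lambda}$ and preserves origins.

Write $x\cdot x'$ for the entrywise product of two vectors or of two matrices. For $c\neq0$, let $Z(c)$ be the irreducible threefold of triples $(\lambda,x,x')$ with $x\in C_\lambda$ and $x'\in C_{c/\lambda}$, where neither $\lambda$ nor $c/\lambda$ is a cusp.

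\begin{prop}\label{product}
Let $y=(0:1:c:c:1)$ with $c\ne0$. Over $\CC$, the map $(\lambda,x,x')\mapsto x\cdot x'$ identifies $X_y$ birationally with the quotient of $Z(c)$ by the group generated by $(\tau,\tau^{-1})$, $(\nu,\nu^{-1})$ and the swap of the two factors.
\end{prop}

\begin{proof}
We have $M_y(x\cdot x')=M_{a(\lambda)}(x)\cdot M_{a(c/\lambda)}(x')$. The entrywise product of two matrices of rank 2 has rank at most 4. So the map takes values in $X_y$, and it is clearly invariant under the group.

Conversely, let $u\in X_y$ have no zero coordinate. The matrix $M=M_y(u)$ is symmetric of rank at most 4. It is therefore the Gram matrix of five vectors $v_j$ in $\CC^2\otimes\CC^2$, for the nondegenerate form
\[
\langle p\otimes q,p'\otimes q'\rangle=\det(p,p')\det(q,q').
\]
The diagonal of $M$ vanishes, so each $v_j$ is isotropic, that is, $v_j=p_j\otimes q_j$. Hence $M=A\cdot B$ with skew matrices $A=(\det(p_i,p_j))$ and $B=(\det(q_i,q_j))$ of rank 2. Every such factorization of $M$ arises in this way.

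If $M$ has rank 4, the $v_j$ span and are unique up to the orthogonal group. That group is generated by $SL_2\times SL_2$ and the exchange of the two factors. So in this case $(A,B)$ is unique up to exchange and up to
\begin{equation}\label{rescale}
(A,B)\mapsto(\Delta A\Delta,\ \Delta^{-1}B\Delta^{-1}),\qquad \Delta={\rm diag}(d_j).
\end{equation}

The entries of $A$ off the diagonal are nonzero. We have $A=M_{a(\lambda)}(x)$ for some $x$ exactly when the five ratios
\[
r_m=A_{m+2,m-2}/A_{m+1,m-1}
\]
all equal $\lambda$. In that case $B=M_{a(c/\lambda)}(x')$ with $x\cdot x'=u$. The substitution (\ref{rescale}) multiplies $r_m$ by $d_{m+2}d_{m-2}/(d_{m+1}d_{m-1})$. This formula defines an endomorphism of the torus $(\CC^*)^5/\CC^*$. On its cocharacter lattice $\ZZ[\epsilon]$ the endomorphism is multiplication by
\[
\epsilon^2+\epsilon^3-\epsilon-\epsilon^4=-\sqrt5,
\]
which has norm 25. So it is surjective, and we can make the $r_m$ equal. Its kernel has order 25, and thus consists of the elements $d_j=\epsilon^{\alpha j+\beta j^2}$. These act on $(x,x')$ through the group generated by $(\tau,\tau^{-1})$ and $(\nu,\nu^{-1})$.

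It remains to see that a general point of $X_y$ is of the kind just considered. In $\det M_y(x)$ the monomial $x_j^3x_{j+2}x_{j+3}$ has coefficient $-2c^4$, and $x_j^5$ does not occur. So the determinant is divisible by no coordinate and is not a fifth power. The cusps account for a set of points $u$ of dimension at most 2. Hence the image of $Z(c)$ is dense in $X_y$, and $X_y$ is irreducible and reduced. A general point is smooth, so $M$ has rank 4 there, and the fiber over it is a single orbit.
\end{proof}

\subsection{Construction of the quotient map}

We now replace the entrywise product by the convolution $(x\star x')_m=\sum_jx_jx'_{m-j}$.

\begin{thm}\label{quotient}
Let $y\in\PP^2_+(\QQ)$ satisfy $\sum y_j=0$. There is an involution $\pi_y$ of $X_1(5)$, defined over $\QQ$ and exchanging $t_1$ and $t_2$, such that $X_y$ is birational over $\QQ$ to $W(\pi_y)/D$. In particular:
\begin{enumerate}
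\item $X$ is birational over $\QQ$ to $W_1/D$;
\item for $y=(0:1:-1:-1:1)$, the threefold $W(\pi_y)$ is the Kuga-Sato threefold $S_1(5)\times_{\PP^1}S_1(5)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta=(\epsilon^{ij})$ and write $\hat x=\delta x$. Then $\widehat{x\star x'}=\hat x\cdot\hat x'$. The $(i,j)$ entry of $\delta M_y(x)\delta$ is $\hat y_{i-j}\hat x_{i+j}$, so $M_y(x)$ and $M_{\hat y}(\hat x)$ have the same rank for all $x$ and $y$. Thus $\delta$ maps $X_y$ onto $X_{\hat y}$. It also maps $C_\lambda$ onto $C_r$, preserving origins, where
\[
r=r(\lambda)=\frac{\beta-\lambda}{1+\beta\lambda},\qquad\beta=\epsilon+\epsilon^4.
\]
By hypothesis $\hat y_0=0$. The numbers $\hat y_1$ and $\hat y_2$ are conjugate over $\QQ$, so neither vanishes. Put $c=\hat y_2/\hat y_1$.

The condition that $a(\lambda)\star a(\lambda')$ be proportional to $y$ is defined over $\QQ$, and it is equivalent to $r(\lambda)r(\lambda')=c$. Let $Z_y$ be the family of the surfaces $C_\lambda\times C_{\lambda'}$ over this curve. Convolution gives a rational map $Z_y\dashrightarrow X_y$ over $\QQ$. By Proposition \ref{product} it is, over $\CC$, the quotient by the swap, $(\sigma,\sigma^{-1})$ and $(\nu',\nu'^{-1})$, where $\nu'=\delta^{-1}\nu\delta$.

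The point $\sigma O\in C_\lambda$ is rational of order 5. It determines the forgetful map $t:X(5)\to X_1(5)$, of degree 5, and a unique isomorphism $C_\lambda\cong E_{t(\lambda)}$ over $\QQ(\lambda)$ taking it to $T$. The value $t(\infty)$ is a rational cusp. After replacing $\sigma O$ by $\sigma^2O$ if necessary, we may assume that $t(\infty)=\infty$.

The matrix $\nu'$ preserves origins and commutes with $\sigma$, so these isomorphisms are invariant under $\nu'$. In particular $t$ is a fractional linear function of $r^5$. Hence $r\mapsto c/r$ descends to an involution $\pi_y$ of $X_1(5)$, defined over $\QQ$. It exchanges the two branch points of $t$, which are the cusps $t_1,t_2$ of width 1.

We have obtained a map $Z_y\to W(\pi_y)$ over $\QQ$ which is generically the quotient by $(\nu',\nu'^{-1})$. The swap and $(\sigma,\sigma^{-1})$ induce the group $D$. So $X_y$ and $W(\pi_y)/D$ have the same function field inside $\CC(Z_y)$, and therefore also inside $\QQ(Z_y)$.

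For the two special cases, the first three coordinates of $a(\lambda)\star a(\lambda')$ are
\[
-2(1+\lambda\lambda'),\qquad \lambda\lambda'-\lambda-\lambda',\qquad 1+\lambda+\lambda'.
\]
For $X$ the relation is $\lambda+\lambda'=-1$. Then $\pi_y$ fixes $\infty$ and exchanges $t_1$ and $t_2$, so $\pi_y(t)=11-t$. For $y=(0:1:-1:-1:1)$ the relation is $\lambda\lambda'=-1$, so $\pi_y(\infty)=t(0)$. This is a rational cusp, and it differs from $\infty$ because $r(0)^5\neq r(\infty)^5$. Hence $\pi_y(t)=-1/t$, and we use $E_{-1/t}\cong E_t$.
\end{proof}

\section{Proof that the motives are isomorphic}

\subsection{Zero-cycles and transcendental motives}

All Chow groups and motives have rational coefficients. We use three known results.

\begin{enumerate}
\item[(A)] (Bloch-Srinivas \cite{BS}.) Let $Z$ be a smooth complex projective threefold. If $\gamma\in CH^3(Z\times Z)$ kills $CH_0(Z)$, then $\gamma$ is represented by a cycle supported on $S\times Z$ for some divisor $S$.
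\item[(B)] (Kimura \cite{Kimura}.) Direct summands of sums of Tate twists of motives of products of curves are finite-dimensional. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent.
\item[(C)] (Huybrechts \cite[Theorem 0.2]{Huybrechts}, following Mukai and Buskin.) Every Hodge isometry between the groups $H^2(\,\cdot\,,\QQ)$ of two complex projective K3 surfaces is induced by an isomorphism of their Chow motives.
\end{enumerate}

Chow groups inject under extension of the ground field, so nilpotence may always be checked over $\CC$.

For a variety $Z$ over a finitely generated subfield of $\CC$, let $A_0(Z)$ be the Chow group of zero-cycles of degree 0 on a smooth projective model of $Z_\CC$. It is a birational invariant, and it is spanned by cycles supported in any given dense open set.

For two threefolds we write $Z\approx Z'$ if there are correspondences $\alpha,\beta$ of dimension 3 between smooth projective models, defined over the ground field, such that $\alpha$ and $\beta$ induce mutually inverse maps on $A_0$, and so do their transposes. This relation is transitive.

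\begin{lem}\label{trivial}
\begin{enumerate}
\item Suppose that $Z\dashrightarrow Z'$ is geometrically the quotient by a finite group $G$ of birational maps which acts trivially on $A_0(Z)$. Then $Z\approx Z'$.
\item On a fiber product $W$ of two elliptic surfaces with section, translations by torsion sections act trivially on $A_0(W)$.
\item If both surfaces are rational, then $A_0(W)$ is spanned by the cycles $([P]-[O])\times([Q]-[O])$ in the fibers over any dense open set, and $(-1,-1)$ acts trivially on $A_0(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $\alpha$ be the closure of the graph and let $\beta={}^t\alpha/|G|$. For (2), a torsion translation acts trivially on $CH_0$ of an elliptic curve, since coefficients are rational. For (3), the points $(P,O)$ and $(O,Q)$ lie on two rational surfaces which meet, so they all have the same class in $W$. This gives the spanning set, whose elements are bilinear in $P$ and $Q$.
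\end{proof}

Now let $Z$ be a smooth projective threefold over $\QQ$ with $h^{1,0}=h^{2,0}=0$. We recall the standard decomposition of its motive (compare \cite{GG}). A zero-cycle of degree 1 splits off $\one$ and $\one(-3)$. Let $S_j$ be a basis of ${\rm Pic}(Z_{\overline\QQ})\otimes\QQ$. Let $R_j$ be the dual basis among the products of divisors with a fixed ample class over $\QQ$. Then $\sum R_j\times S_j$ and its transpose are Galois-invariant projectors. They split off $N(-1)$ and $N(-2)$, where $N$ is the Artin motive of the Picard group. Call the complement $\hh^3(Z)$.

Let $H^3_a\subset H^3(Z)$ be the subspace of classes supported on divisors. It comes from the Picard varieties of finitely many desingularized divisors. By Poincar\'e reducibility there are an abelian variety $J/\QQ$ and a morphism
\[
i:\hh^1(J)(-1)\to\hh^3(Z)
\]
which on cohomology is injective with image $H^3_a$. The cup product is nondegenerate on $H^3_a$ by the Hodge-Riemann relations, so ${}^ti\circ i$ is an isogeny. Hence $i\,({}^ti\,i)^{-1}\,{}^ti$ is a projector, and
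\begin{equation}\label{decomp}
\hh(Z)=\one\oplus N(-1)\oplus\tm(Z)\oplus\hh^1(J)(-1)\oplus N(-2)\oplus\one(-3).
\end{equation}
This defines the \emph{transcendental motive} $\tm(Z)$, whose realization is $H^3/H^3_a$. Its projector $e$ equals its own transpose. It projects $CH_0(Z_\CC)$ onto $A_0(Z)$, because the only other summand carrying zero-cycles is $\one(-3)$.

\begin{lem}\label{motive}
If $Z$ and $Z'$ are two such threefolds and $Z\approx Z'$, then $\tm(Z)\cong\tm(Z')$. In particular $\tm(Z)$ is a birational invariant.
\end{lem}

\begin{proof}
Replace $\alpha$ by $e'\alpha e$ and $\beta$ by $e\beta e'$, and put $\gamma=e-\beta\alpha$. By symmetry it is enough to show that $\gamma$ is nilpotent. We work over $\CC$.

Both $\gamma$ and ${}^t\gamma$ kill $CH_0(Z)$. By (A) there are smooth projective surfaces $j:S\to Z$ and $j':S'\to Z$, possibly disconnected, such that
\[
\gamma=a\circ j^*=j'_*\circ b,\qquad a\in CH_3(S\times Z),\quad b\in CH_3(Z\times S').
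\]
The second expression shows that $\gamma$ maps $H^3$ into $H^3_a$. Since $\gamma=e\gamma e$, it is homologically trivial.

Next, $\gamma^2=j'_*\circ(ba)\circ j^*$, and $ba\in CH_3(S\times S')$ is a divisor class. On each component of $S\times S'$ a divisor class is a sum of classes pulled back from the two factors and of a class given by a homomorphism from an Albanese variety to a Picard variety. The former factor through Tate motives, and the latter through a twist of the motive of a curve. So $\gamma^2=uv$, where $v$ maps to a finite-dimensional motive. The endomorphism $v\gamma u$ of that motive is homologically trivial, hence nilpotent by (B). Since $u(v\gamma u)^nv=\gamma^{3n+2}$, so is $\gamma$.
\end{proof}

\subsection{A family of K3 surfaces}

Put $\Phi(t)=t(t^2-11t-1)$. The periods of $\omega_t=d\xi/\eta$ on $E_t$ span the solutions of Ap\'ery's operator \cite{Beukers}
\[
\LL_t=\partial_t\,\Phi(t)\,\partial_t+t-3,
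\]
which is formally self-adjoint. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $s,t,u$. Kontsevich's polynomial for the four cusps is
\[
F(s,t,u)=(e_2+1)^2-4e_3(e_1-11).
\]
As a quadratic polynomial in $u$ it has leading coefficient $(s-t)^2$ and discriminant $16\Phi(s)\Phi(t)$. Differentiating, and using $F_u^2=4(s-t)^2F+16\Phi(s)\Phi(t)$, we find
\begin{gather*}
\LL_uF^{-1/2}=12\,\Phi(s)\Phi(t)\Phi(u)F^{-5/2}+RF^{-3/2}-3F^{-1/2},\\
R=e_2e_3-22e_1e_3+491e_3-e_1e_2+22e_2+e_1.
\end{gather*}
The right side is symmetric, which gives the kernel identity (compare \cite{GMRS})
\begin{equation}\label{kernel}
\LL_sF^{-1/2}=\LL_tF^{-1/2}=\LL_uF^{-1/2}.
\end{equation}

At the finite cusps we have
\[
F(s,t,0)=(st+1)^2,\qquad F(s,t,t_j)=(st-t_j(s+t)-1)^2.
\]
These vanish on the graphs of three involutions, each of which permutes the cusps. Let $\Omega$ be the set of pairs $(s,t)$ of distinct points, neither a cusp, lying on none of the three graphs. For $(s,t)\in\Omega$ the two roots of $F(s,t,u)$ are distinct and are not cusps.

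Let $K=K_{s,t}$ be the minimal smooth model of
\[
w^2=g(\xi,u)F(s,t,u).
\]
This is the quadratic twist of $S_1(5)$ at the two roots. It has singular fibers $2I_5+2I_1+2I_0^*$, so it is a K3 surface, with holomorphic form $\omega_K=d\xi\wedge du/w$. The zero section and the fiber components span a subspace of dimension 18 in $H^2(K,\QQ)$. The orthogonal complements $V_{s,t}$ form a local system of rank 4 on $\Omega$.

\begin{prop}\label{k3}
For $(s,t)\in\Omega$ there is an isomorphism of rational Hodge structures
\[
\theta:H^1(E_s)\otimes H^1(E_t)\to V_{s,t},\qquad \theta(\omega_s\wedge\omega_t)=\omega_K,
\]
which multiplies the intersection form by a positive rational number $\mu$. It is induced by an algebraic cycle, and the motive of $K_{s,t}$ is finite-dimensional.
\end{prop}

\begin{proof}
Every class in $V_{s,t}$ is represented by a compact 2-cycle which misses the singular fibers. We integrate $\omega_K$ over such a cycle first along the fibers. The period then takes the form $\oint\varphi(u)F^{-1/2}du$. Here $\varphi$ is a period of $\omega_u$, and the integral is over a closed 1-cycle with coefficients in the local system of such products. By (\ref{kernel}) and integration by parts,
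\[
\LL_s\oint\varphi F^{-1/2}du=\oint\varphi\,\LL_uF^{-1/2}du=\oint(\LL_u\varphi)F^{-1/2}du=0.
\]
The same holds for $\LL_t$.

So the periods of $\omega_K$ give a nonzero map from the dual of $V\otimes\CC$ to the local system of common solutions of $\LL_s$ and $\LL_t$. The periods of $\omega_s\wedge\omega_t$ identify the target with the dual of $H^1(E_s,\CC)\otimes H^1(E_t,\CC)$. This has rank 4 and is irreducible, its monodromy being that of $\Gamma_1(5)\times\Gamma_1(5)$. Hence the map is an isomorphism. Its dual is a flat isomorphism $\theta$ of complex local systems with $\theta(\omega_s\wedge\omega_t)=\omega_K$.

By Schur's lemma $\theta$ is a complex multiple of a rational isomorphism. To see that it is rational, it suffices to find integral cycles on the two sides with the same nonzero period function. We have $g(\xi,0)=\xi^2(1+4\xi)$, and $g(\xi,t)/t^2\to(\xi+1)^2$ as $t\to\infty$. Circles around $\xi=0$ and $\xi=-1$ therefore give periods $2\pi i\,\phi(s)$ near $s=0$ and $2\pi i\,\psi(t)$ near $t=\infty$, with
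\[
\phi(s)=1+O(s),\qquad\psi(t)=t^{-1}+O(t^{-2}).
\]
Up to scalars these are the only single-valued solutions near the two cusps.

On the other side, fix radii $0<\varepsilon'\ll\varepsilon\ll1$. We have $F/t^2\to u^2$ as $(s,t)\to(0,\infty)$. So for $(s,t)$ near $(0,\infty)$ the torus $|\xi|=\varepsilon$, $|u|=\varepsilon'$ lifts to $K_{s,t}$. With a suitable orientation, the period of $\omega_K$ over it is $(2\pi i)^2t^{-1}$ times a holomorphic function of $(s,1/t)$ with value 1 at the origin. Being a single-valued solution, it equals $(2\pi i)^2\phi(s)\psi(t)$. Thus $\theta$ is rational.

By Schur's lemma again, $\theta$ multiplies the intersection form by a rational number $\mu$. Pairing the holomorphic forms with their conjugates shows that $\mu>0$. A rational similarity which preserves $H^{2,0}$ is an isomorphism of Hodge structures.

Finally, choose an isogeny $A\to E_s\times E_t$ of a degree $n$ with $2n/\mu$ a square. The induced map to $H^2$ of the Kummer surface of $A$ is algebraic and multiplies the form by $2n$. So a rational multiple of $\theta$ gives a Hodge isometry from a subspace of $H^2({\rm Km}(A),\QQ)$ containing $H^{2,0}$ onto $V_{s,t}$. By Witt's theorem it extends to an isometry of the full groups $H^2$, which is again a Hodge isometry. The last two assertions now follow from (C) and (B).
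\end{proof}

For an involution $\pi$ which does not preserve the set of cusps, the point $(t,\pi(t))$ lies in $\Omega$ for general $t$. Let $\KK(\pi)$ be the threefold
\[
w^2=g(\xi,u)\,F(t,\pi(t),u)
\]
in the variables $t,u,\xi,w$, and let $\rho'$ be its involution $(t,w)\mapsto(\pi(t),-w)$.

\begin{prop}\label{spread}
Let $\pi$ be an involution over a finitely generated field $k_0\subset\CC$ which does not preserve the set of cusps. Then $W(\pi)\approx\KK(\pi)$ over $k_0$, by a correspondence which takes the action of $\rho$ on $A_0$ to that of $\rho'$.
\end{prop}

\begin{proof}
Choose $t\in\CC$ transcendental over $k_0$, and put $s=\pi(t)$. The generic fibers of the two threefolds over the $t$-line are $B=E_t\times E_s$ and $K=K_{t,s}$. The involutions $\rho$ and $\rho'$ descend these surfaces to the fixed field $k$ of $\pi$ in $k_0(t)$. They change the signs of $\omega_t\wedge\omega_s$ and $\omega_K$, so both forms are defined over $k$ after division by $t-s$.

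The curves $E_t$ and $E_s$ are not isogenous over $\overline k$, since their $j$-invariants have different poles. Hence $H^1(E_t)\otimes H^1(E_s)$ is the transcendental part of $H^2(B)$, and a morphism of Hodge structures on it is determined by its value on $\omega_t\wedge\omega_s$. It also follows that $V_{t,s}$ is the transcendental part of $H^2(K)$.

Over $k$, let $\mathfrak b\subset\hh(B)$ be the summand $\hh^1(E_t)\otimes\hh^1(E_s)$. Let $\mathfrak v\subset\hh(K)$ be the complement of the summands defined by a zero-cycle of degree 1 and by the Picard group. Both projectors equal their transposes.

By Proposition \ref{k3}, $\theta$ is induced by a cycle, which we may take to be defined over a finite Galois extension of $k$. The action of cycles on algebraic differential forms is compatible with conjugation. So every conjugate of this cycle sends $\omega_t\wedge\omega_s/(t-s)$ to $\omega_K/(t-s)$. The average of the conjugates is therefore a morphism $\Gamma:\mathfrak b\to\mathfrak v$ over $k$ which induces $\theta$. By (B), the endomorphisms ${}^t\Gamma\,\Gamma-\mu$ and $\Gamma\,{}^t\Gamma-\mu$ are nilpotent. Hence $\Gamma$ is an isomorphism of Chow motives.

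Let $\alpha$ and $\beta$ be the closures of $\Gamma$ and $\Gamma^{-1}$ in the products of the threefolds. Over a dense open set $U$ of the $t$-line they act on zero-cycles fiber by fiber, and the relations between them hold in each fiber. By Lemma \ref{trivial}(3), $A_0(W(\pi))$ is spanned by cycles in fibers over $U$ which are fixed by the projector of $\mathfrak b$. The fibration of $\KK(\pi)$ has the section
\[
u=0,\qquad\xi=2,\qquad w=6(t\pi(t)+1).
\]
So $A_0(\KK(\pi))$ is spanned by cycles of degree 0 in fibers over $U$, and these are fixed by the projector of $\mathfrak v$. Thus $\alpha$ and $\beta$ are mutually inverse on $A_0$, and the same argument applies to their transposes. The compatibility with $\rho$ and $\rho'$ holds because $\Gamma$ is defined over $k$.
\end{proof}

\begin{lem}\label{swap}
The swap $\rho$ acts trivially on $A_0(W(\pi))$ for every $\pi$ which does not preserve the set of cusps, and also for $\pi(t)=-1/t$. In the first case $\rho'$ acts trivially on $A_0(\KK(\pi))$.
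\end{lem}

\begin{proof}
In the first case it is enough to treat $\rho'$, by Proposition \ref{spread}. It is the product of the involutions $w\mapsto-w$ and $t\mapsto\pi(t)$. An involution whose quotient has $A_0=0$ acts on $A_0$ as $-1$, so we need only show that both quotients have $A_0=0$. The first quotient is rational.

For the second, the point $(t+\pi(t),\,t\pi(t))$ moves on a line, and $F(s,t,u)$ has degree 2 in $(s+t,st)$. So the quotient is a conic bundle over the $(\xi,u)$-plane, and it suffices to check that the general conic is irreducible. If it were not, $F(t,\pi(t),u)$ would be a polynomial in $u$ times a square. Its roots in $u$ are simple, so they would be constant. Let $u_0$ be one of them; it is not a cusp. Then $F(t,\,\cdot\,,u_0)$ would have the root $\pi(t)$ in $\CC(t)$. This is impossible, as its discriminant $16\Phi(t)\Phi(u_0)$ is not a square.

For $\pi(t)=-1/t$ we specialize from the involution $(\kappa-1)/t$ over $\CC[[\kappa]]$. A general point $P$ of the special fiber lifts to a section. The first case applies to the generic fiber, since $\overline{\CC((\kappa))}\cong\CC$. Specialization of cycles \cite[\S20.3]{Fulton} gives $[P]=[\rho P]$ on the nodal threefold $W(-1/t)$. The blowup of the nodes has the same group $CH_0$, because its exceptional fibers are quadrics \cite[Proposition 1.8]{CTP}.
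\end{proof}

\subsection{Proof of the main theorem}

We write $V_l(f)$ for the $l$-adic representation of a newform $f$, normalized so that it occurs in cohomology.

\begin{thm}\label{main}
The following hold, all isomorphisms being of Chow motives over $\QQ$.
\begin{enumerate}
\item For every $y\in\PP^2_+(\QQ)$ with $\sum y_j=0$ we have $\tm(X_y)\cong\tm(W(\pi_y))$.
\item We have $\tm(X)\cong\tm(W_1)\cong\tm(W_2)$, with $l$-adic realization $V_l(f_{55})$.
\item With $N=\one^{33}\oplus\hh({\rm Spec}\,\QQ(\epsilon))^{12}$,
\[
\hh(\hat X)\cong\one\oplus N(-1)\oplus\tm(W_1)\oplus\hh^1(C)(-1)\oplus N(-2)\oplus\one(-3).
\]
\item $X$ is not birational to $W_1$ or to $W_2$, even over $\CC$.
\item For $y=(0:1:1:1:1)$ we have $\tm(X_y)\cong\tm(W_3)$, with $l$-adic realization $V_l(f_{22})$.
\end{enumerate}
\end{thm}

\begin{proof}
We take the five assertions in order.

\begin{step}
$X_y\approx W(\pi_y)$ when $\sum y_j=0$.
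\end{step}

The only involution which exchanges $t_1,t_2$ and preserves $\{0,\infty\}$ is $-1/t$. So Lemma \ref{swap} applies to every $\pi_y$. Together with Lemma \ref{trivial}(2) it shows that $D$ acts trivially on $A_0(W(\pi_y))$. The claim follows from Theorem \ref{quotient} and Lemma \ref{trivial}(1). A resolution of $X_y$ has $h^{1,0}=h^{2,0}=0$, since $W(\pi_y)$ dominates it. Lemma \ref{motive} now gives (1).

\begin{step}
$W_1\approx W_2$.
\end{step}

Let $\pi(t)=b-t$ with $b=11$ or $b=0$, and put $q=(t-b/2)^2$. Then $F(t,b-t,u)$ is a polynomial $F_b(q,u)$, namely
\begin{align*}
F_{11}&=\big(q-\tfrac{125}{4}\big)\big(q-\tfrac{125}{4}-22u\big)+4qu^2,\\
F_0&=(q-1)^2+4q(u^2-11u).
\end{align*}
In terms of $w'=(t-b/2)w$, the quotient $\KK(\pi)/\rho'$ has the equation
\[
w'^2=g(\xi,u)\cdot qF_b(q,u).
\]
We now regard it as fibered over the $u$-line. It is the quotient by $(-1,-1)$ of the fiber product of $S_1(5)$ with the rational elliptic surface
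\[
Y_b:\ v^2=qF_b(q,u).
\]
By Proposition \ref{spread} and Lemmas \ref{swap} and \ref{trivial},
\begin{equation}\label{chain}
W(b-t)\approx\KK(\pi)\approx\KK(\pi)/\rho'\approx S_1(5)\times_{\PP^1}Y_b.
\end{equation}

It remains to recognize $Y_{11}$ as the cubic (\ref{Y2}) with parameter $u$. On the cubic set $y=1$ and $\Sigma=x+z$, and put
\[
q=\frac{125}{4}-\frac{22u}{\Sigma},\qquad v=2uq\,\frac{x-z}{\Sigma}.
\]
This is a birational change of coordinates, and the cubic reads $4xz=-121(\Sigma+1)/q$. Therefore
\[
v^2=4u^2q^2\Big(1-\frac{4xz}{\Sigma^2}\Big)=4u^2q^2+484u^2q\,\frac{\Sigma+1}{\Sigma^2}=qF_{11}(q,u).
\]
So (\ref{chain}) gives $W_1\approx W_2$. The isomorphisms in (2) follow from Step 1 and Lemma \ref{motive}.

By Theorem \ref{lee}, the quotient of $H^3(\hat X)$ by $H^1(C)(-1)$ has Hodge type $(3,0)+(0,3)$. Hence $H^3_a(\hat X)=H^1(C)(-1)$, and the realization of $\tm(X)$ has semisimplification $V_l(f_{55})$. The representation of a cusp form is irreducible \cite{Ribet}, so the two are isomorphic. This proves (2).

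\begin{step}
The Picard group of $\hat X$ has Artin motive $N$.
\end{step}

Since $h^{2,0}=0$, the Galois group acts on $H^2(\hat X)(1)$ through a finite quotient, with a rational character $h$. By Theorem \ref{lee} and Chebotarev's theorem, it acts through ${\rm Gal}(\QQ(\epsilon)/\QQ)$. The Lefschetz formula reads
\[
\#\hat X(\FF_p)=1+p^3+(p+p^2)h(p)-a_p(f_{55})-p\,a_p(C).
\]
For $p=29$ and $p=37$ it gives
\[
30h(29)-a_{29}(C)=985,\qquad 38h(37)-a_{37}(C)=1261.
\]
Hasse's bound forces $h(29)=h(37)=33$. These two primes have orders 2 and 4 modulo 5. So $h$ takes the value 81 at the identity and 33 elsewhere. This is the character of 33 trivial and 12 regular representations. Now (3) follows from (\ref{decomp}) with $J=C$.

\begin{step}
$X$ is birational to neither $W_1$ nor $W_2$.
\end{step}

The threefolds $\tilde X$, $W_1$ and $W_2$ are projective, with terminal singularities and trivial canonical sheaf. A birational map between two of them is thus an isomorphism in codimension 1 \cite[Corollary 3.54]{KM}, and preserves the group of Weil divisor classes. For $\tilde X$ this group has rank $81-65=16$. The fibers of $W_1$ and $W_2$ over $\infty$ have 25 and 30 components, since they are of type $I_5\times I_5$ and $I_5\times I_6$ \cite{Schutt}. The components are independent in the class group, because a function whose divisor lies in one fiber is constant. This proves (4).

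\begin{step}
$X_y\approx W_3$ for $y=(0:1:1:1:1)$.
\end{step}

The curve $C_\lambda/\langle\tau\rangle$, marked by the image of $\sigma O$, is isomorphic over $\QQ(\lambda)$ to $E_{t'}$ for some $t'\in\QQ(\lambda)$. Isogenous semistable elliptic surfaces have the same Euler number, so $t'$ has degree $60/12=5$. Since $\nu$ commutes with $\tau$, and with $\sigma$ modulo $\langle\tau\rangle$, this identification is invariant under $\nu$. So $t'$ is a fractional linear function of $\lambda^5$ over $\QQ$. It takes cusps to cusps, which leaves only $t'=-\lambda^5$ and $t'=\lambda^{-5}$. In both cases $t'(\lambda)t'(1/\lambda)=1$.

Let $Z'$ be the quotient of $Z(1)$ by $(\nu,\nu^{-1})$. It is defined over $\QQ$, as are the maps to the two quotients below. We have just seen that $W(1/t)$ is birationally the quotient of $Z'$ by $\langle\tau\rangle\times\langle\tau\rangle$. This group acts trivially on $A_0(Z(1))$, hence on $A_0(Z')$, so $Z'\approx W(1/t)$. By Lemma \ref{swap} the swap then acts trivially on $A_0(Z')$ as well. By Proposition \ref{product}, $X_y$ is birationally the quotient of $Z'$ by the swap and $(\tau,\tau^{-1})$. Using $E_{1/t}\cong E_{-t}$ and (\ref{chain}), we get
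\[
X_y\approx Z'\approx W(1/t)\cong W(-t)\approx S_1(5)\times_{\PP^1}Y_0.
\]

With $m=u^2-11u$, the surface $Y_0$ is $v^2=q(q^2+(4m-2)q+1)$. Its quotient by the 2-torsion section $(0,0)$ is $v^2=q(q-4m)(q-4m+4)$. The substitution $q=4(x+m-1)$ turns this into (\ref{Y3}). Hence $X_y\approx W_3$ by Lemma \ref{trivial}.

Over $\CC$ the matrix $\delta$ identifies $X_y$ with $X_{(4:-1:-1:-1:-1)}$, so its resolutions have $h^{1,0}=h^{2,0}=0$ by Step 1. Assertion (5) follows from Lemma \ref{motive} and Theorem \ref{schutt}, as in Step 2.
\end{proof}

Define the Euler factors at all primes by inertia invariants. By Carayol's theorem \cite{Carayol}, those of $V_l(f)$ agree with those of $f$ at every prime different from $l$. We obtain the following.

\begin{cor}
\begin{enumerate}
\item (Lee's conjecture.) For every good prime $p$, the trace of $\Frob_p$ on $H^2(\hat X)$ is $81p$ if $p\equiv1\pmod{10}$, and $33p$ otherwise.
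\item With no Euler factor omitted,
\[
\prod_iL(H^i(\hat X),s)^{(-1)^i}=\frac{\zeta(s)\,\zeta(s-3)\prod_{j=1}^2\zeta(s-j)^{33}\,\zeta_{\QQ(\epsilon)}(s-j)^{12}}{L(f_{55},s)\,L(C,s-1)}.
\]
\item (Sch\"utt's conjecture.) $H^3(\tilde W_2)\cong V_l(f_{55})\oplus H^1(E_{-125/88})(-1)$.
\end{enumerate}
\end{cor}

For the quintic of level 5, Theorems \ref{quotient} and \ref{main} give the correspondence with a Kuga-Sato threefold that Tate's conjecture predicts. At level 55 they show that the problem is the same for all three threefolds, but they do not solve it.

\begin{question}
Is $\tm(X)$ a direct summand of the motive of the Kuga-Sato threefold of level 55?
\end{question}

\end{document}
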